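# A short construction of the six operations for arithmetic $\mathcal D$-modules over $k[[t]]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Caro's theorem that Berthelot's arithmetic $\mathcal D$-modules carry the six operations on quasi-projective $k[[t]]$-schemes, for $k$ perfect of characteristic $p$. The coefficients are generated from the constant one. Their coherence follows from de Jong's theorem and a trace on de Rham complexes.

## Introduction

Fix a complete discrete valuation ring $\mathcal V$ of characteristic $0$, with uniformizer $\pi$, whose residue field $k$ is perfect of characteristic $p$. On varieties over $k$, Berthelot's arithmetic $\mathcal D$-modules [Ber02] provide coefficients with six operations. Caro and Tsuzuki [CT12] proved this with Frobenius structures, and Caro [Car18] without them.

Over $k[[t]]$, where Lazda and Pál had developed rigid cohomology [LP16], the six operations are due to Caro [Car21]. His theorem concerns differential operators relative to $\mathcal V$. Liu [Liu26] has since used it to study overconvergent $F$-isocrystals, and operators relative to $\mathcal V[[t]]$ are treated in [Car26]. For schemes of finite type over a field, Qin [Qin26] obtains six operations on large categories of solid modules, without a comparison with the categories considered here.

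This paper gives a new proof of the theorem of [Car21]. We first fix the terminology.

A *space* is a separated $p$-adic formal scheme of finite type over $\mathcal V[[t]]$ which is $\mathcal V$-flat and has regular special fibre. Equivalently, it has local finite $p$-bases (see 1.1). A *datum* assigns a strictly full subcategory of $\underrightarrow{LD}^b_{\mathbb Q,\mathrm{coh}}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak X})$ to every local extension $\mathcal V\to\mathcal W$ of rings as above and every space $\mathfrak X$ over $\mathcal W$.

A datum is *thick* if it is triangulated and closed under direct summands. It is *local* if membership can be tested on any open covering. *Pullbacks* are the functors $f^!$ with $f$ quasi-projective. *Pushforwards* are the functors $f_+$ with $f$ quasi-projective, applied to objects whose support is proper over the target. Following Caro, $\mathfrak D$ is *almost stable under duality* if every local, thick, pushforward-stable datum containing $\mathfrak D$ also contains the duals of its objects.

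**Theorem.**

(a) *There is a local thick datum which contains $\mathcal O({}^\dagger T)_{\mathbb Q}$ for every divisor $T$ and is stable under local cohomology, pushforwards, pullbacks, base change, tensor products and duality.*

(b) *Let $\mathfrak D$ be a triangulated datum containing the $\mathcal O({}^\dagger T)_{\mathbb Q}$. Assume it is stable under pushforward by closed immersions, pullbacks, base change and tensor products, and almost stable under duality. Then the least local, thick, pushforward-stable datum containing $\mathfrak D$ has all the properties in* (a).

(c) *Let $\mathfrak C$ be a triangulated datum containing the $\mathcal O({}^\dagger T)_{\mathbb Q}$ and stable under pushforwards, pullbacks, tensor products and duality. It attaches to each quasi-projective $k[[t]]$-scheme $Y$ a category $\mathfrak C(Y)$, independent of the embedding of $Y$, and these categories carry the six operations. The same holds for couples $(Y,X)$, with direct images defined for morphisms that are proper on the second component.*

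Parts (a) and (b) give the existence statements of [Car21, 13.4.7, 13.4.8]. Caro cuts a stable datum out of a larger one by an infinite iteration, whereas we take the least possible one. Part (c), which applies to either choice, is [Car21, 14.2.7, 14.3.2]. We do not discuss the complements in [Car21] on t-structures and on several variables.

No result of [Car21] is used. The proof needs no adic spaces, no descent along Frobenius or universal homeomorphisms, no exterior products over $k[[t_1,\dots,t_r]]$, and no theory of overcoherence.

The first chapter sets up the operations. Adjunction is checked on induced modules, as in Virrion's work [Vir04], and relative duality follows by Yoneda's lemma.

The second chapter derives local cohomology from one estimate, for all quasi-coherent complexes and before any finiteness is known. The formal part is the calculus of tensor idempotents [BF11]. A computation in one variable then gives Kashiwara's equivalence, whose coherent version is due to Berthelot (see [Car16]).

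The third chapter proves that $\mathcal O({}^\dagger T)_{\mathbb Q}$ is coherent. As in Berthelot's proof over $k$ [Ber96a], we split $\mathcal O$ off the direct image of an alteration. Here the splitting is obtained generically from the trace of Monsky and Washnitzer [MW68], for which inseparability is no obstacle. It extends because it is a section of a constant Zariski sheaf.

The fourth chapter proves (a) and (b) by checking stability on generators. Generating by projective direct images from regular schemes is an idea from the theory of constructible motives [Ayo07], [CD19]. The last chapter proves (c) by stratification, in the manner of [Car04].

## Notation

Gothic letters denote spaces and roman letters their special fibres. The letter $\rho$ always denotes a projection $\mathbb P^n_{\mathfrak X}\to\mathfrak X$. A quasi-projective morphism is a composite $\rho ju$, with $u$ a closed and $j$ an open immersion. We treat connected components separately, so that ranks and codimensions are integers.

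For a complex $\mathcal E$ and $a\in\mathcal V$, put $\mathcal E/a=\mathcal E\otimes^L_{\mathcal V}\mathcal V/a$ and $\mathcal E^\wedge=R\varprojlim\mathcal E/p^i$. Call $\mathcal E$ *complete* if $\mathcal E=\mathcal E^\wedge$. A morphism of complete complexes is invertible as soon as it is so modulo $\pi$.

## 1. Arithmetic $\mathcal D$-modules on spaces

### 1.1. Coordinates

Functions $x_1,\dots,x_d$ on a space are *coordinates* if the monomials $x^\alpha$, $0\le\alpha_i<p$, form a basis of $\mathcal O_X$ over $\mathcal O_X^p$. We write $d=d_{\mathfrak X}$.

**Lemma 1.1.1.** *Let $Z\subset X$ be a regular closed subscheme. Near any point of $Z$ there are coordinates such that $V(x_1,\dots,x_c)$ is a space lifting $Z$, with coordinates $x_{c+1},\dots,x_d$. Every closed subspace $\mathfrak Z$ lifting $Z$ is locally of this form.*

*Proof.* A noetherian $\mathbb F_p$-algebra is regular exactly when its Frobenius is flat [Kun69]. Frobenius is finite on $k[[t]]$, hence on $X$. So a local ring $R$ of $X$ is finite free over $R^p$.

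Take a regular system of parameters beginning with equations of $Z$, and add lifts of a $p$-basis of the residue field. The $x^\alpha$ form a basis modulo the maximal ideal of $R^p$, hence a basis near the point. The same argument applies to $Z$.

Lift the $x_i$ to $\mathfrak X$. Since $\pi,x_1,\dots,x_c$ is a regular sequence, $V(x_1,\dots,x_c)$ is flat. If $\mathfrak Z$ is given, choose $x_1,\dots,x_c$ in its ideal. They generate it by flatness and Nakayama's lemma. ∎

**1.1.2.** Coordinates define a morphism to $\mathbb A^d$ whose relative Frobenius modulo $\pi$ is invertible. As Frobenius is flat on $\mathbb A^d_k$, the cotangent complex of this morphism vanishes modulo $\pi$ [GR03, 6.5.13]. By flatness it vanishes modulo every $\pi^i$, so the morphism is formally étale. Conversely, formal smoothness over $\mathcal V$ implies flatness and regularity of the special fibre [EGA, $0_{\rm IV}$, 19.6.5, 19.7.1]. Thus our spaces are those of [Car21].

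The *base change* of $\mathfrak X$ along $\mathcal V\to\mathcal W$ is its pullback along the flat map $\mathcal V[[t]]\to\mathcal W[[t]]$. If $l$ is the residue field of $\mathcal W$, the Frobenius of $l[[t]]$ is the base change of that of $k[[t]]$. Hence coordinates remain coordinates, and the base change is a space by Kunz's theorem.

### 1.2. Quasi-coherent complexes

**1.2.1.** In coordinates, $\mathcal D^{(m)}$ is the free $\mathcal O$-module on the operators $\partial^{\langle\alpha\rangle}=\lfloor\alpha/p^m\rfloor!\,\partial^\alpha/\alpha!$. Its actions on tensor products, on pullbacks and on $\omega=\Omega^d$ are defined by Berthelot's formulas (see [CV15] for $p$-bases). We pass between left and right modules by means of $\omega$. The Leibniz rule gives the identity
$$\mathcal M\otimes_{\mathcal D}(\mathcal F\otimes_{\mathcal O}\mathcal G)=(\mathcal M\otimes_{\mathcal O}\mathcal F)\otimes_{\mathcal D}\mathcal G.\tag{1}$$

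**Lemma 1.2.2.** *Let $\mathfrak X$ be affine with coordinates, $A=\mathcal O(X)$ and $r=p^{m+1}$. The ring $D=\Gamma(X,\mathcal D^{(m)}/\pi)$ has global dimension at most $2d$, and the $r$-th powers in $A$ are central in $D$.*

*Proof.* The subring $A^r$ of $r$-th powers commutes with the generators $\partial_i^{\langle p^j\rangle}$, $j\le m$, by the Leibniz rule. Since $A=A^r\otimes_{k[x^r]}k[x]$, we get $D=A^r\otimes_{k[x^r]}D^{(m)}_{\mathbb A^d_k}$. The last factor is an Azumaya algebra over a polynomial ring $k[x^r][\theta_1,\dots,\theta_d]$ [GLQ10, 3.6, 3.7]. So $D$ is Azumaya over the regular ring $A^r[\theta]$, whose dimension is at most $2d$. ∎

**1.2.3.** We recall the categories of [Ber02, 3.2, 4.2]. A complex $\mathcal E$ is *quasi-coherent* if it is complete and $\mathcal E/\pi$ has quasi-coherent cohomology. Its amplitude is then contained in that of $\mathcal E/\pi$. Complete complexes over $\mathcal D^{(m)}$ and over $\widehat{\mathcal D}^{(m)}$ are the same thing.

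Put $\mathsf L(\mathfrak X)=\underrightarrow{LD}^b_{\mathbb Q,\mathrm{qc}}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak X})$. Its objects are bounded complexes of inductive systems $(\mathcal E^{(m)})$, quasi-coherent at each level. Morphisms $\mathcal E\to\mathcal F$ are the colimit of the derived-category morphisms from $\mathcal E$ to the systems obtained from $\mathcal F$ by raising the indices and multiplying the transition maps by powers of $p$.

By truncation, an object is zero exactly when, for every $m$, some transition map $\mathcal H^*(\mathcal E^{(m)})\to\mathcal H^*(\mathcal E^{(m')})$ is killed by a power of $p$. So vanishing can be tested locally, and without regard to the module structure.

Write $\ell\mathcal E=\varinjlim\mathcal E^{(m)}\otimes\mathbb Q$. For $f:\mathfrak Y\to\mathfrak X$, the operations are defined level by level:
$$\mathcal E\otimes\mathcal F=(\mathcal E\otimes^L_{\mathcal O}\mathcal F)^\wedge,\qquad f^*\mathcal E=(\mathcal O_{\mathfrak Y}\otimes^L_{f^{-1}\mathcal O_{\mathfrak X}}f^{-1}\mathcal E)^\wedge,\qquad f^!=f^*[d_{\mathfrak Y}-d_{\mathfrak X}],$$
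and, for right modules,
$$f_+\mathcal M=Rf_*(\mathcal M\otimes^L_{\mathcal D_{\mathfrak Y}}f^*\mathcal D_{\mathfrak X})^\wedge,\qquad \mathrm{DR}\,\mathcal M=\ell(\mathcal M\otimes^L_{\mathcal D}\mathcal O)^\wedge .$$
They preserve boundedness uniformly in $m$, by regularity and Lemma 1.2.2. The formula for $f^*$ also defines base change, and *inverse image* will refer to both cases. Inverse images commute with tensor products and with composition.

**Proposition 1.2.4.** *We have*
$$(gf)_+\cong g_+f_+,\qquad f_+\mathcal E\otimes\mathcal F\cong f_+(\mathcal E\otimes f^*\mathcal F),\qquad \mathrm{DR}\,f_+\cong Rf_*\mathrm{DR}.$$
*Moreover $f^*\rho_+\cong\rho_+(\mathrm{id}\times f)^*$ for every inverse image $f^*$.*

*Proof.* Let $\mathcal G$ be a bounded complex of left modules with quasi-coherent reduction. Consider the projection morphism
$$(f_+\mathcal M\otimes^L_{\mathcal D_{\mathfrak X}}\mathcal G)^\wedge\to Rf_*(\mathcal M\otimes^L_{\mathcal D_{\mathfrak Y}}f^*\mathcal G)^\wedge .$$
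It is invertible: modulo $\pi$ and locally on $X$, a free resolution reduces us to $\mathcal G=\mathcal D_X$. Take $\mathcal G=g^*\mathcal D$, then $\mathcal G=\mathcal F\otimes\mathcal D$ together with (1), then $\mathcal G=\mathcal O$. This gives the three formulas.

The operators on $\mathbb P^n_{\mathfrak X}$ form the ring $\mathcal D_{\mathbb P^n}\boxtimes\mathcal D_{\mathfrak X}$, so
$$\rho_+\mathcal M=R\rho_*(\mathcal M\otimes^L_{\mathcal D_{\mathbb P^n}}\mathcal O_{\mathbb P^n})^\wedge.\tag{2}$$
Reduce modulo $\pi$ and resolve $\mathcal O_{\mathbb P^n}$ by modules induced from vector bundles. The last assertion becomes base change for the quasi-coherent cohomology of the flat morphism $\rho$. ∎

### 1.3. Coherent complexes

**1.3.1.** The sheaf $\mathcal D^{(m)}$ is a union of coherent $\mathcal O$-modules. Its sections on affines are noetherian, since its graded ring is commutative of finite type over $\mathcal O$. For such sheaves on any noetherian formal scheme, [Ber96b, 3.3, 3.4] proves the following:

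- the completion is coherent, has noetherian sections on affines, and satisfies Theorems A and B;
- every coherent $\widehat{\mathcal D}^{(m)}_{\mathbb Q}$-module comes from a coherent $\widehat{\mathcal D}^{(m)}$-module.

By Lemma 1.2.2, the completed rings have global dimension at most $2d+1$. So every $M\in D^b_{\rm coh}(\widehat{\mathcal D}^{(m)})$ is perfect. An object of $\mathsf L(\mathfrak X)$ is *coherent* if it is isomorphic to some $M^{(\bullet)}=(\widehat{\mathcal D}^{(m')}\otimes^LM)_{m'\ge m}$. The functor $\mathbb DM=R\mathcal Hom(M,\widehat{\mathcal D}^{(m)})\otimes\omega^{-1}[d]$ is an anti-involution commuting with extension of the level.

**Lemma 1.3.2.** *For $\mathcal E=M^{(\bullet)}$ and any $\mathcal F$,*
$$\mathrm{Hom}(\mathcal E,\mathcal F)=\varinjlim_{m'}\mathrm{Hom}(M,\mathcal F^{(m')})\otimes\mathbb Q=\mathrm{Hom}_{\mathcal D^\dagger_{\mathbb Q}}(\ell\mathcal E,\ell\mathcal F).$$
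*Coherent objects form a thick subcategory, and coherence is local.*

*Proof.* The first equality holds because $M\mapsto M^{(\bullet)}$ is left adjoint to evaluation at level $m$. The second holds because $M$ is perfect and $X$ is noetherian.

For the same reason, $D^b_{\rm coh}(\widehat{\mathcal D}^{(m)})\otimes\mathbb Q$ embeds fully in $\mathcal C_m=D^b_{\rm coh}(\widehat{\mathcal D}^{(m)}_{\mathbb Q})$. It contains all coherent modules, so it equals $\mathcal C_m$. The coherent objects therefore form the category $\varinjlim\mathcal C_m$. Like each $\mathcal C_m$, this is triangulated and idempotent complete.

Suppose $\mathcal E$ is coherent on two opens covering $\mathfrak X$. For large $m$, its restrictions and their identification on the overlap come from level $m$. Glue these two complexes to $N\in\mathcal C_m$. By Mayer–Vietoris, the two local maps to $\ell\mathcal E$ come from a map $N\to\ell\mathcal E$. This gives a morphism from a coherent object to $\mathcal E$ which is locally invertible, hence invertible. ∎

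**Lemma 1.3.3.** *The object $\mathcal O$ is coherent, $\mathbb D\mathcal O\cong\mathcal O$, and $\mathrm{DR}\,\mathcal F\cong\Omega^\bullet\otimes\ell\mathcal F[d]$. For coherent $\mathcal E$, naturally in both variables,*
$$\mathrm{Hom}(\mathbb D\mathcal E,\mathcal F)\cong H^{-d}(X,\mathrm{DR}(\mathcal E\otimes\mathcal F)).\tag{3}$$

*Proof.* In one variable, $\partial^{\langle a-1\rangle}\partial=c_a\partial^{\langle a\rangle}$, where $c_a=p^m$ if $p^m\mid a$ and $c_a=a$ otherwise. So $c_a$ divides $p^m$ in $\mathbb Z_p$. The Spencer complex $\mathcal D^{(m)}\otimes\Lambda^\bullet\mathcal T$ is locally a tensor product of such one-variable complexes. The cone of its augmentation to $\mathcal O$ is thus killed by a power of $p$.

Hence $\mathcal O$ is isomorphic to the system of completed Spencer complexes, which is coherent. This also gives the formula for $\mathrm{DR}$. At level $0$ the dual complex resolves $\omega[-d]$, so $\mathbb D\mathcal O\cong\mathcal O$.

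For $\mathcal E=M^{(\bullet)}$, identity (1) and the perfectness of $M$ give
$$\mathrm{DR}(\mathcal E\otimes\mathcal F)=(\omega\otimes M)\otimes^L_{\widehat{\mathcal D}^{(m)}}\ell\mathcal F=R\mathcal Hom(\mathbb DM,\ell\mathcal F)[d].$$
Now apply Lemma 1.3.2. ∎

In particular $\mathrm{Hom}(\mathcal O,\mathcal F)=H^0(X,\Omega^\bullet\otimes\ell\mathcal F)$. Under this identification an inverse image $g^*$ acts by pulling back forms, because the differential of $g$ gives a morphism of Spencer complexes compatible with the augmentations.

### 1.4. Adjunction and relative duality

**Proposition 1.4.1.** *Let $f:\mathfrak Y\to\mathfrak X$ be quasi-projective and let $\mathcal E$ be coherent with support proper over $X$. Then $f_+\mathcal E$ is coherent, and*
$$\mathrm{Hom}(f_+\mathcal E,\mathcal F)\cong\mathrm{Hom}(\mathcal E,f^!\mathcal F),\qquad f_+\mathbb D\mathcal E\cong\mathbb Df_+\mathcal E.$$
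*The adjunction commutes with restriction to opens of $\mathfrak X$. If $f$ is a closed immersion, it holds for all $\mathcal E\in\mathsf L(\mathfrak Y)$.*

*Proof.* We use right modules, and prove coherence and adjunction for each factor of $f=\rho ju$.

1) Let $u:\mathfrak Z\to\mathfrak X$ have ideal $\mathcal I$ and codimension $c$. In the coordinates of Lemma 1.1.1, $\mathcal D_{\mathfrak X}/\mathcal I\mathcal D_{\mathfrak X}$ is free over $\mathcal D_{\mathfrak Z}$. Over $\mathcal D_{\mathfrak X}$ it has a Koszul resolution, the same at all levels. Thus $u_+\widehat{\mathcal D}^{(\bullet)}_{\mathfrak Z}$ is coherent. By perfectness and Lemma 1.3.2, $u_+$ preserves coherence.

Before completion, $u_+$ is exact on systems of modules, with right adjoint $\mathcal N\mapsto\mathcal Hom_{\mathcal O}(\mathcal O_{\mathfrak Z},\mathcal N)$. As $\mathcal D$ is $\mathcal O$-flat, the derived functors of this adjoint are computed by the Koszul complex. They vanish above degree $c$, and below degree $c$ on flat modules. The $c$-th is $\mathcal N/\mathcal N\mathcal I\otimes\det(\mathcal I/\mathcal I^2)^\vee$. This identification is $\mathcal D_{\mathfrak Z}$-linear, since the operators in $x_{c+1},\dots,x_d$ commute with the Koszul differentials.

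The derived right adjoint is therefore the left derived functor of this $c$-th functor, shifted by $-c$ [Har66, I.7.4]. That is $u^!$. It preserves complete complexes, so the adjunction survives completion. Its unit and counit pass to $\mathsf L$.

2) The support of $u_+\mathcal E$ is closed in $\mathbb P^n_X$. So $j_+u_+\mathcal E$ is the extension by zero, and both assertions follow from Lemma 1.3.2.

3) By (2), $\rho_+\rho^!\mathcal N=(C\otimes^L_{\mathcal V}\mathcal N)^\wedge$, where
$$C^{(m)}=R\Gamma(\mathbb P^n,\omega\otimes^L_{\mathcal D^{(m)}}\mathcal O)[n].$$
This complex lies in degrees $\le0$, and $H^0(C^{(m)})$ is a quotient of $H^n(\mathbb P^n,\omega)=\mathcal V$. After inverting $p$ it is the top de Rham cohomology of $\mathbb P^n$, which is nonzero. So $H^0(C^{(m)})=\mathcal V$. Truncation gives a trace $\rho_+\rho^!\to\mathrm{id}$, compatible with the levels and extending the trace of Serre duality.

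Let $M$ be coherent and $N$ quasi-coherent, both of level $m$. We claim that $\rho_+M$ is coherent, that it commutes with extension of the level, and that the trace induces an isomorphism
$$R\rho_*R\mathcal Hom(M,\rho^!N)\to R\mathcal Hom(\rho_+M,N).$$
By completeness we may work modulo $\pi$, with $X$ affine. Then $M$ has a left resolution by finite sums of modules $\mathcal O(i)\otimes\mathcal D$. Since $\rho_+$ has finite amplitude, we may take $M=\mathcal O(i)\otimes\mathcal D$. Now $\rho_+M=R\rho_*\mathcal O(i)\otimes\mathcal D$, and the claims are Serre's finiteness and duality theorems for $\mathbb P^n$. Lemma 1.3.2 transfers them to $\mathsf L$.

4) Adjunction, (3) and Proposition 1.2.4 give
$$\mathrm{Hom}(f_+\mathbb D\mathcal E,\mathcal F)=H^{-d_{\mathfrak X}}(Y,\mathrm{DR}(\mathcal E\otimes f^*\mathcal F))=H^{-d_{\mathfrak X}}(X,\mathrm{DR}(f_+\mathcal E\otimes\mathcal F))=\mathrm{Hom}(\mathbb Df_+\mathcal E,\mathcal F).$$
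Yoneda's lemma concludes. ∎

## 2. Local cohomology of quasi-coherent complexes

### 2.1. A vanishing lemma

**2.1.1.** For a function $g$ and $r=p^{m+1}$, put
$$\mathcal B^{(m)}(g)=\bigl(\mathcal O[\tau]/(g^r\tau-p)\bigr)^\wedge,\qquad \Gamma(g)=[\mathcal O\to\mathcal B(g)],$$
with $\mathcal O$ in degree $0$. The action of $\mathcal D^{(m)}$ is pulled back from the affine line. For a divisor $T\subset X$, the system $\mathcal B(T)$ representing $\mathcal O({}^\dagger T)_{\mathbb Q}$ is by definition glued from the $\mathcal B(g)$, for lifted local equations $g$ [Ber96b, 4.2].

Multiplication by $g^r\tau-p$ is injective on $\mathcal O[\tau]$ for every $g$, and so gives a free resolution. It follows that $\mathcal B(g)$ commutes with all inverse images. It also follows that $\Gamma^{(m)}(g)/\pi$ is a direct sum of complexes $[\mathcal O_X\xrightarrow{g^r}\mathcal O_X]$, so that $g^r$ acts on it as zero.

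**Lemma 2.1.2.** *Let $g=g_1\cdots g_s$ and $\mathcal E\in\mathsf L(\mathfrak X)$. Suppose that for each $m$ some power of $g$ kills the cohomology of $\mathcal E^{(m)}/\pi$. Then $\mathcal B(g_1)\otimes\dots\otimes\mathcal B(g_s)\otimes\mathcal E=0$.*

*Proof.* Fix $m$ and work in the derived category of $\mathcal O$-modules. The complex $\mathcal E^{(m)}/p^{s+1}$ is a finite extension of shifts of the cohomology sheaves of $\mathcal E^{(m)}/\pi$, so some $g^N$ kills it. Hence $g^N=p^{s+1}h$ for an endomorphism $h$ of $\mathcal E^{(m)}$.

Choose $m'\ge m$ with $r'=p^{m'+1}\ge N$, and put
$$\mathcal F=\mathcal B^{(m')}(g_1)\otimes\dots\otimes\mathcal B^{(m')}(g_s)\otimes\mathcal E^{(m)}.$$
On $\mathcal F$ we have $p^s=g^{r'}\tau_1\cdots\tau_s=p^{s+1}h'$ for some endomorphism $h'$. Since $\mathcal F$ is complete, $1-ph'$ is invertible. Thus $p^s$ kills $\mathcal F$. The transition map from level $m$ to level $m'$ factors through $\mathcal F$, and we conclude by 1.2.3. ∎

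### 2.2. The objects $\mathbf 1_Y$

**2.2.1.** Say that a morphism $\Gamma_Z\to\mathcal O$ *presents* a closed set $Z$ if it is locally a tensor product of morphisms $\Gamma(f_i)\to\mathcal O$, where the $f_i$ have common zero set $Z$. Write $\mathcal B_Z$ for its cone. Tensor products of presentations present intersections, and inverse images of presentations present inverse images.

Every $Z$ has a presentation. Indeed, cover $X\setminus Z$ by finitely many nonempty affine opens. Their complements $T_i$ are divisors, and we take $\bigotimes[\mathcal O\to\mathcal B(T_i)]$.

For any choice of presentations,
$$\Gamma_Z\otimes\mathcal B_{Z_1}\otimes\dots\otimes\mathcal B_{Z_s}=0\qquad\text{if }Z\subset Z_1\cup\dots\cup Z_s.\tag{4}$$
To see this, note that $\mathcal B_{Z_j}$ is locally an iterated extension of objects having a tensor factor $\mathcal B(g_j)$, with $g_j$ vanishing on $Z_j$. Any such product $g_1\cdots g_s$ vanishes on $Z$, so it is nilpotent on $\Gamma_Z^{(m)}/\pi$ by 2.1.1. Lemma 2.1.2 applies.

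**Proposition 2.2.2.** *For $Y=Z\setminus Z'$ with $Z,Z'$ closed, the object $\mathbf 1_Y=\Gamma_Z\otimes\mathcal B_{Z'}$ depends only on $Y$. Moreover:*

(a) *$\mathbf 1_Y\otimes\mathbf 1_{Y'}\cong\mathbf 1_{Y\cap Y'}$, and $f^*\mathbf 1_Y\cong\mathbf 1_{f^{-1}Y}$ for every inverse image;*

(b) *if $Y'$ is closed in $Y$, there is an exact triangle $\mathbf 1_{Y'}\to\mathbf 1_Y\to\mathbf 1_{Y\setminus Y'}$;*

(c) *$\mathrm{Hom}(\mathbf 1_Z\otimes\mathcal E,\mathbf 1_{X\setminus Z}\otimes\mathcal F)=0$ for $Z$ closed.*

*Proof.* Suppose $Z\setminus Z'=Z_1\setminus Z_1'$. Then $Z\subset Z'\cup Z_1$ and $Z\cap Z_1'\subset Z'$. By (4), both $\mathcal B_{Z_1}$ and $\Gamma_{Z_1'}$ annihilate $\Gamma_Z\otimes\mathcal B_{Z'}$. So this object is unchanged by tensoring with $\Gamma_{Z_1}\otimes\mathcal B_{Z_1'}$. Independence follows by symmetry.

By (4) again, $\mathcal B_{Z'}\otimes\mathcal B_{Z''}$ and $\mathcal B_{Z'\cup Z''}$ both map isomorphically to their tensor product. With 2.2.1 this gives (a). For (b), tensor the triangle defining $\mathcal B_{\overline{Y'}}$ with $\mathbf 1_Y$. For (c), apply the natural transformation $\mathrm{id}\to\mathcal B_Z\otimes-$ to a morphism. It is invertible on the target, and $\mathcal B_Z$ annihilates the source. ∎

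By construction, $\mathbf 1_Y\otimes-$ is the local cohomology functor $\mathbb R\underline\Gamma^\dagger_Y$. Let $\mathsf L_Y$ be the category of objects with $\mathcal E\cong\mathbf 1_Y\otimes\mathcal E$. These are the objects annihilated by $\mathcal B_Z$ and $\Gamma_{Z'}$, so $\mathsf L_Y$ is thick.

**Lemma 2.2.3.** *A coherent object vanishing outside a closed set $Z$ lies in $\mathsf L_Z$. Consequently, a coherent object of $\mathsf L_Y$ vanishing on an open neighbourhood of $Y$ is zero.*

*Proof.* Working locally, we must show that $\mathcal B(g)\otimes M^{(\bullet)}=0$ when $M^{(\bullet)}$ vanishes on $D(g)$. By Lemma 1.3.2, $M^{(m)}|_{D(g)}$ is killed by a power of $p$ for large $m$.

Let $\mathcal N_i^{(m)}$ be $\mathcal H^i(M^{(m)})$ modulo its $p$-torsion. That torsion is bounded at each level, so $M^{(\bullet)}$ is an iterated extension in $\mathsf L$ of shifts of the systems $\mathcal N_i$. For large $m$, the coherent module $\mathcal N_i^{(m)}/\pi$ vanishes on $D(g)$. Since $g^{p^{m+1}}$ is central modulo $\pi$, a power of $g$ kills it. Apply Lemma 2.1.2.

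The second assertion follows from the first and Proposition 2.2.2(a). ∎

### 2.3. Kashiwara's equivalence

**Proposition 2.3.1.** *Let $u:\mathfrak Z\to\mathfrak X$ be a closed immersion of spaces, of codimension $c$. Then $u_+:\mathsf L(\mathfrak Z)\to\mathsf L_Z$ is an equivalence with inverse $u^!$, and $u_+u^!\cong\mathbf 1_Z\otimes-$.*

*Proof.* The projection formula shows that $u_+$ lands in $\mathsf L_Z$. It suffices to prove two local statements:

1. the unit $\mathcal E\to u^!u_+\mathcal E$ is invertible;
2. $u_+\mathcal O\cong\mathbf 1_Z[c]$.

Indeed, the first says that $u_+$ is fully faithful. The second, with the projection formula, shows that $u^!$ is conservative on $\mathsf L_Z$. So the adjunction is an equivalence. The last assertion follows because $u^!(\mathbf 1_Z\otimes\mathcal F)=u^!\mathcal F$.

Both statements are stable under composition. We may thus assume that $\mathfrak Z=V(x)$ for a coordinate $x$, with dual derivation $\partial$.

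1) We have $u_+\mathcal E=(\bigoplus_{a\ge0}\partial^{\langle a\rangle}\mathcal E)^\wedge$ and $x\partial^{\langle a\rangle}e=-\gamma_a\partial^{\langle a-1\rangle}e$. Here $\gamma_a=q$ if $a=qp^m$, and $\gamma_a=1$ if $p^m\nmid a$. The unit is the inclusion of the term $a=0$ in $[u_+\mathcal E\xrightarrow{x}u_+\mathcal E]$. Forgetting module structures, its cone is $(Q\otimes^L_{\mathbb Z_p}\mathcal E)^\wedge[-1]$, where
$$Q^{(m)}=\bigoplus_{q\ge1}(\mathbb Z_p/q)\,\partial^{\langle qp^m-1\rangle}.$$
The transition to $Q^{(m+1)}$ kills the $q$-th summand when $p\nmid q$. For $q=pq'$ it maps that summand to $\mathbb Z_p/q'$ by the factor $(pq'-1)!/(q'-1)!$, whose valuation is $q'-1\ge v_p(q')$. So the transitions are zero, and the cone vanishes in $\mathsf L$.

2) Before completion, both systems embed in $\mathcal O[1/x]/\mathcal O$. The quotient $\mathcal B^{(m)}(x)/\mathcal O$ is
$$B^{(m)}=\sum_{a\ge0}p^{\lfloor a/p^{m+1}\rfloor+1}\mathcal O\,x^{-a-1}.$$
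The $\mathcal D$-linear map $\partial^{\langle a\rangle}e\mapsto\partial^{\langle a\rangle}(e/x)$ on $u_+\mathcal O$ is injective, as one sees from the pole of highest order. Its image is
$$U^{(m)}=\mathcal D^{(m)}x^{-1}=\sum_{a\ge0}\lfloor a/p^m\rfloor!\,\mathcal O\,x^{-a-1}.$$
Since $\lfloor q/p\rfloor\le v_p(q!)\le q$, we have $pU^{(m)}\subset B^{(m)}\subset U^{(m+1)}$. The completed systems are therefore isomorphic in $\mathsf L$. ∎

**Corollary 2.3.2.** *If $W\subset X$ is closed and regular, then $\mathbf 1_W$ is coherent, and $\mathbb D\mathbf 1_W$ is locally a shift of $\mathbf 1_W$.*

*Proof.* Locally $W$ lifts, by Lemma 1.1.1, and then $\mathbf 1_W\cong u_+\mathcal O[-c]$. Use 1.3.2, 1.3.3 and 1.4.1. ∎

## 3. Coherence of the constant coefficient with overconvergent singularities

### 3.1. Splitting along an alteration

**Lemma 3.1.1.** *On any space, the sheaf $\ker(d:\mathcal O_{\mathbb Q}\to\Omega^1_{\mathbb Q})$ is locally constant.*

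*Proof.* Let $\mathfrak X$ be connected and affine with coordinates, and let $\mathfrak U$ be a nonempty affine open. Restriction is injective, so we need only extend a horizontal $a\in\mathcal O(\mathfrak U)$.

All the $\partial^\alpha/\alpha!$ with $\alpha\ne0$ kill $a$. Expanding its reduction $\bar a$ in the basis $(x^\alpha)_{\alpha_i<p^s}$ shows that $\bar a$ is a $p^s$-th power for every $s$. So $\bar a$ and its roots have no poles on the normal scheme $X$, and lie in $\mathcal O(X)$.

Lift the $p^s$-th root to $b_s\in\mathcal O(\mathfrak X)$. Then $b=\lim b_s^{p^s}$ is horizontal and lifts $\bar a$. Repeat with $(a-b)/\pi$ and sum the resulting series. ∎

**Proposition 3.1.2.** *Let $\mathfrak X$ be connected. Let $W\subset\mathbb P^n_X$ be closed, regular and connected, with $W\to X$ surjective and generically finite. Then $\mathcal O_{\mathfrak X}$ is a direct summand of $\mathcal N=\rho_+\mathbf 1_W[n]$.*

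*Proof.* Let $\epsilon:\mathcal N\to\mathcal O$ be adjoint to $\mathbf 1_W[n]\to\mathcal O[n]=\rho^!\mathcal O$. Note that $W$ has codimension $n$, so its local liftings have $d=d_{\mathfrak X}$ coordinates.

1) *The morphism $\epsilon$ has a section over a dense open.* Lift $W$ near its generic point by Lemma 1.1.1. Over a small enough dense open $\mathfrak U=\mathrm{Spf}\,A$, we obtain a closed subspace $\mathfrak W=\mathrm{Spf}\,B$ of $\mathbb P^n_{\mathfrak U}$ lifting $W_U$. We may assume that $g:\mathfrak W\to\mathfrak U$ is finite flat and that both spaces have coordinates.

The rings $A\subset B$ are domains of characteristic $0$. So $\Omega_{B/A}$ is torsion, and the Jacobian of $g$ is nonzero. Write it as $\pi^aJ$ with $J$ nonzero modulo $\pi$, and shrink $\mathfrak U$ until $J$ is a unit. Then $B[1/p]$ is finite étale over $A[1/p]$, and for $\mathcal F\in\mathsf L(\mathfrak U)$ the projection formula for $\mathcal O$-modules gives
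$$Rg_*(\Omega^\bullet_{\mathfrak W}\otimes\ell g^*\mathcal F)=B\otimes_A\Omega^\bullet_{\mathfrak U}\otimes\ell\mathcal F.$$
The trace of $B/A$ commutes with derivations. Divided by $\deg g$, it is a retraction of this complex onto $\Omega^\bullet_{\mathfrak U}\otimes\ell\mathcal F$. By the remark after Lemma 1.3.3,
$$g^*:\mathrm{Hom}(\mathcal O,\mathcal F)\to\mathrm{Hom}(\mathcal O,g^*\mathcal F)\quad\text{is injective.}$$

Now let $\phi:\mathcal O\to\mathcal F$ be the map to the cone of $\epsilon|_{\mathfrak U}$. Since $\phi\epsilon=0$, the composite $\mathbf 1_W\to\mathcal O\xrightarrow{\rho^*\phi}\rho^*\mathcal F$ vanishes by adjunction. Its first arrow becomes invertible on $\mathfrak W$. So $g^*\phi=0$, whence $\phi=0$, and $\epsilon|_{\mathfrak U}$ has a section.

2) *The section extends.* For any open $\mathfrak U$, formula (3) and Proposition 1.2.4 give
$$\mathrm{Hom}_{\mathfrak U}(\mathcal O,\mathcal N)=H^0(W_U,\mathcal K),\qquad\mathcal K=\mathrm{DR}(\mathbf 1_W[n])[-d].$$
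By 2.3.1 and 1.2.4, $\mathcal K$ is locally the de Rham complex $\Omega^\bullet_{\mathbb Q}$ of a lifting of $W$. It thus lies in degrees $\ge0$, and $\mathcal H^0(\mathcal K)$ is locally constant by Lemma 3.1.1. A locally constant sheaf on the irreducible space $W$ is constant.

Restriction to a nonempty open is therefore bijective on $\mathrm{Hom}(\mathcal O,\mathcal N)$, and likewise on $\mathrm{Hom}(\mathcal O,\mathcal O)$. So the section extends to $\mathfrak X$ and remains a section. ∎

### 3.2. Generation by regular subschemes

**3.2.1.** We use de Jong's theorem in the following form. *Let $X$ be integral, separated and of finite type over $k[[t]]$, and let $Z\ne X$ be closed. There is a regular integral closed $W\subset\mathbb P^n_X$, surjective and generically finite over $X$, in which the inverse image of $Z$ is the support of a strict normal crossings divisor.*

To obtain this, blow up $Z$. Apply [dJ96, 4.1] if $t=0$ on $X$, and otherwise apply [dJ96, 6.5] to the union of the exceptional divisor and the special fibre. The resulting $W$ is quasi-projective over $k[[t]]$ and proper over $X$, hence closed in some $\mathbb P^n_X$.

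**Theorem 3.2.2.** *Every $\mathbf 1_Y$ lies in the thick subcategory generated by the objects $\rho_+\mathbf 1_{W}$, with $W\subset\mathbb P^n_X$ closed and regular. In particular $\mathbf 1_Y$ is coherent, and so is $\mathcal O({}^\dagger T)_{\mathbb Q}$.*

*Proof.* By Proposition 2.2.2(b), we may assume that $Y=Z$ is closed. We may also assume that $X$ is connected and $Z\ne X$. Choose $W$ as in 3.2.1, and write $W\cap\rho^{-1}Z=W_1\cup\dots\cup W_s$ with all intersections of the $W_i$ regular. By Proposition 3.1.2, $\mathbf 1_Z$ is a direct summand of
$$\mathbf 1_Z\otimes\rho_+\mathbf 1_W[n]\cong\rho_+\mathbf 1_{W_1\cup\dots\cup W_s}[n].$$

For closed sets $F,G$ we have $(F\cup G)\setminus F=G\setminus(F\cap G)$. By Proposition 2.2.2(b), $\mathbf 1_{F\cup G}$ then lies in the triangulated category generated by $\mathbf 1_F$, $\mathbf 1_G$ and $\mathbf 1_{F\cap G}$. Induction on $s$ proves the first assertion. The second follows from 2.3.2 and 1.4.1. ∎

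## 4. Stable data of coefficients

### 4.1. The datum generated by a given one

**4.1.1.** For a datum $\mathfrak D$, let $\langle\mathfrak D\rangle$ be the least family of strictly full subcategories of the $\mathsf L(\mathfrak X)$ that contains $\mathfrak D$ and is closed under three rules:

1. take shifts, cones and direct summands;
2. include an object whose restrictions to the members of an open covering are included;
3. apply $\rho_+$.

Its objects are coherent, by 1.3.2 and 1.4.1. To prove a property of all its objects, it suffices to check it on $\mathfrak D$ and to see that the rules preserve it. For the properties below, the first rule is always immediate.

**4.1.2. Proof of part (b) of the Theorem.**

*Inverse images.* Consider the property that $f^*\mathcal E\in\langle\mathfrak D\rangle$ for every quasi-projective morphism or base change $f$. The second rule preserves it because coverings pull back. The third preserves it because $f^*\rho_+=\rho_+(\mathrm{id}\times f)^*$. In particular $\langle\mathfrak D\rangle$ is stable under restriction to opens, and so is local.

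*Pushforwards.* Consider the property that $u_+\mathcal E\in\langle\mathfrak D\rangle$ for every closed immersion $u$. The second rule preserves it because a covering of the source is induced by one of the target. The third preserves it because $u_+\rho_+=\rho_+(\mathrm{id}\times u)_+$.

If $f=\rho ju$ and $\mathcal E$ has proper support, then $j_+u_+\mathcal E$ is locally either $u_+\mathcal E$ or $0$. So $f_+\mathcal E\in\langle\mathfrak D\rangle$. Thus $\langle\mathfrak D\rangle$ is the least local, thick, pushforward-stable datum containing $\mathfrak D$.

*Tensor products.* Let $\mathfrak A$ be a datum stable under restriction and under $\rho^*$. The property $\mathcal E\otimes\mathfrak A(\mathfrak X)\subset\langle\mathfrak D\rangle(\mathfrak X)$ is preserved by the rules, since $\rho_+\mathcal E\otimes\mathcal F=\rho_+(\mathcal E\otimes\rho^*\mathcal F)$. Taking $\mathfrak A=\mathfrak D$ gives $\langle\mathfrak D\rangle\otimes\mathfrak D\subset\langle\mathfrak D\rangle$. Taking next $\mathfrak A=\langle\mathfrak D\rangle$ gives stability under tensor products.

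*Local cohomology.* The $\mathbf 1_Y$ are built from the $\mathcal B(T)$ by cones and tensor products, so they belong to $\langle\mathfrak D\rangle$. The previous step applies.

*Duality.* The property $\mathbb D\mathcal E\in\langle\mathfrak D\rangle$ holds on $\mathfrak D$, by almost stability. The rules preserve it because $\mathbb D$ commutes with restriction and with $\rho_+$. ∎

### 4.2. The constant coefficient

**4.2.1. Proof of part (a) of the Theorem.** Let $\mathfrak D(\mathfrak X)$ be the triangulated category generated by the $\mathbf 1_Y$. This is a datum by Theorem 3.2.2. It is stable under inverse images and tensor products by 2.2.2. It is stable under closed immersions because $u_+\mathbf 1_Y\cong\mathbf 1_Y[c]$, by 2.3.1.

By 3.2.2 and 1.4.1, $\mathbb D\mathbf 1_Y$ lies in the thick subcategory generated by the $\rho_+\mathbb D\mathbf 1_W$ with $W$ regular. Each $\mathbb D\mathbf 1_W$ lies locally in $\mathfrak D$, by 2.3.2. So $\mathfrak D$ is almost stable under duality, and part (b) applies. ∎

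## 5. The six operations over couples and over quasi-projective schemes

Let $\mathfrak C$ be as in part (c) of the Theorem. It contains the $\mathbf 1_Y$ and is stable under local cohomology, as in 4.1.2.

### 5.1. Independence of the frame

A *couple* $(Y,X)$ is a quasi-projective $k[[t]]$-scheme $X$ with an open subscheme $Y$. A *frame* $(Y,X,\mathfrak P)$ adds a closed immersion of $X$ in a smooth quasi-projective formal $\mathcal V[[t]]$-scheme $\mathfrak P$. Put $\mathfrak C(Y,\mathfrak P)=\mathfrak C(\mathfrak P)\cap\mathsf L_Y$.

**Proposition 5.1.1.** *Let $f:(Y,X',\mathfrak P')\to(Y,X,\mathfrak P)$ be a morphism of frames which is the identity on $Y$, with $X'\to X$ proper. Then $\Phi=f_+$ and $\Psi=\mathbf 1_Y\otimes f^!$ are inverse equivalences between $\mathfrak C(Y,\mathfrak P')$ and $\mathfrak C(Y,\mathfrak P)$.*

*Proof.* We may assume $Y$ dense in $X'$. Then $Y=X'\cap f^{-1}Y$, because a section of a separated morphism is closed. For every subscheme $V\subset Y$, the functors $\Phi$ and $\Psi$ respect the subcategories $\mathfrak C(V,-)$, by 1.2.4 and 2.2.2. They are adjoint, since by 1.4.1 and 2.2.2(c)
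$$\mathrm{Hom}(f_+\mathcal E',\mathcal E)=\mathrm{Hom}(\mathcal E',\mathbf 1_{X'}\otimes f^!\mathcal E)=\mathrm{Hom}(\mathcal E',\Psi\mathcal E).$$

Reduced schemes of finite type over $k[[t]]$ are generically regular. By Lemma 1.1.1 and noetherian induction, $Y$ has a finite stratification whose strata $V$ lift to locally closed subspaces $\mathfrak V\subset\mathfrak P'$. By 2.2.2(b), it suffices to check that the unit and counit are invertible on each $\mathfrak C(V,-)$.

Choose an open $\mathfrak U\subset\mathfrak P$ in which $V$ is closed. The cones of the unit and counit are coherent objects of $\mathsf L_V$. By Lemma 2.2.3, we may therefore restrict to $\mathfrak U$ and $f^{-1}\mathfrak U$.

Now $v':\mathfrak V\to f^{-1}\mathfrak U$ and $v=fv':\mathfrak V\to\mathfrak U$ are both closed immersions. By Proposition 2.3.1, on objects of $\mathsf L_V$ we have $\Phi\cong v_+v'^!$ and $\Psi\cong v'_+v^!$, and these are inverse equivalences. An adjunction between equivalences has invertible unit and counit. ∎

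**5.1.2.** Two frames of a couple are dominated by their product over $\mathcal V[[t]]$. Proposition 5.1.1 then gives a canonical equivalence between their categories. Triple products show that these equivalences are transitive. This defines $\mathfrak C(Y,X)$.

For a quasi-projective $Y$, use frames with $\mathfrak P$ projective. Two of them are dominated by the closure of $Y$ in the product. This defines $\mathfrak C(Y)$.

### 5.2. The operations

**5.2.1. Proof of part (c) of the Theorem.** Let $b:(Y',X')\to(Y,X)$ be a morphism of couples. After replacing $\mathfrak P'$ by $\mathfrak P'\times\mathfrak P$, it extends to a morphism of frames $f$. In the same way, a morphism of quasi-projective schemes extends to projective frames. Put
$$b^!=\mathbf 1_{Y'}\otimes f^!,\qquad b_+=f_+,\qquad\mathbb D_Y=\mathbf 1_Y\otimes\mathbb D,\qquad\mathcal E\,\widetilde\otimes\,\mathcal F=\mathcal E\otimes\mathcal F[-d_{\mathfrak P}],$$
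$$b^+=\mathbb D_{Y'}\,b^!\,\mathbb D_Y,\qquad b_!=\mathbb D_Y\,b_+\,\mathbb D_{Y'}.$$
The direct images are defined when $X'\to X$ is proper, which is automatic for projective frames. These functors preserve our categories, by the stability of $\mathfrak C$ and the projection formula.

Two choices of $f$ are dominated by their product. So it remains to check compatibility with the equivalences of Proposition 5.1.1. The functors $b^!$ and $\widetilde\otimes$ commute with $\Psi$, and $b_+$ commutes with $\Phi$, by the formulas of 1.2 and 2.2.2.

For duality, let $f$ be as in 5.1.1. The object $\mathbb D\mathcal E'$ vanishes outside the closure $\overline Y$ of $Y$ in $P'$, so it lies in $\mathsf L_{\overline Y}$ by Lemma 2.2.3. Hence
$$f_+(\mathbf 1_Y\otimes\mathbb D\mathcal E')\cong f_+(f^*\mathbf 1_Y\otimes\mathbb D\mathcal E')\cong\mathbf 1_Y\otimes\mathbb Df_+\mathcal E'.$$
All six operations are thus independent of the frames. ∎

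**Proposition 5.2.2.** *We have $\mathbb D_Y^2\cong\mathrm{id}$ and $b_+(\mathcal E'\,\widetilde\otimes\,b^!\mathcal F)\cong b_+\mathcal E'\,\widetilde\otimes\,\mathcal F$. The pairs $(b_!,b^!)$ and $(b^+,b_+)$ are adjoint.*

*Proof.* The fibre of $\mathbb D\mathcal E\to\mathbb D_Y\mathcal E$ is coherent and supported on $X\setminus Y$. So is its dual, which is therefore annihilated by $\mathbf 1_Y$ (Lemma 2.2.3). This proves biduality. The second formula is the projection formula of 1.2.4.

By 2.2.2(c) and (3), $\mathrm{Hom}(\mathbb D_Y\mathcal E,\mathcal F)=H^0(P,\mathrm{DR}(\mathcal E\,\widetilde\otimes\,\mathcal F))$. Since $\mathrm{DR}\,f_+=Rf_*\mathrm{DR}$, we obtain
$$\mathrm{Hom}(\mathbb D_Yb_+\mathcal E',\mathcal F)=\mathrm{Hom}(\mathbb D_{Y'}\mathcal E',b^!\mathcal F).$$
With biduality this is the first adjunction. The second is its dual. ∎
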